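\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bof}{\mathbb F}
\newcommand{\tr}{\tilde{\mathbb R}}
\newcommand{\T}{\mathcal T}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\oX}{\overline{\mathcal X}}
\newcommand{\co}{\mathcal O}
\newcommand{\ff}{\mathfrak f}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Set}{\underline{Set}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dom}{dom}

\title[The Flach--Morin theorem on the Weil-\'etale topos]
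{A short proof of the Flach--Morin theorem on the Weil-\'etale topos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F20, 11S40; Secondary 11G40, 18F10}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Flach and Morin on the Weil-\'etale
topos of a regular scheme $\X$ proper over $\Spec(\bz)$. The fibre product formula
for number rings is obtained by Weil restriction, and the cohomology with
$\tr$-coefficients by an averaging integral. The order of $\zeta(\X,s)$ at $s=0$
is read off from the pole at $s=\dim\X$, without alterations or weights at the
bad primes.
\end{abstract}

\maketitle

\section{Introduction}

Lichtenbaum \cite{li09} proposed that the zeta-function of an arithmetic scheme
$\X$, that is, of a separated scheme of finite type over $S=\Spec(\bz)$, is
described at $s=0$ by a cohomology theory with the following properties.
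\begin{itemize}
\item[a)] The real vector space $\bigoplus_iH^i_c(\X_W,\tr)$ has finite
dimension, and its Euler characteristic is zero.
\item[b)] $\zeta(\X,s)$ continues meromorphically to $s=0$, where its order is
\[\sum_i(-1)^i\,i\,\dim_\br H^i_c(\X_W,\tr).\]
\item[c)] Cup product with a canonical class $\theta\in H^1(\X_W,\tr)$ makes
$H^*_c(\X_W,\tr)$ an acyclic complex.
\item[d)] The group $\bigoplus_iH^i_c(\X_W,\bz)$ is finitely generated.
\item[e)] The maps $H^i_c(\X_W,\bz)\otimes\br\to H^i_c(\X_W,\tr)$ are bijective.
\item[f)] Let $\lambda:\br\cong\bigotimes_i\det_\br H^i_c(\X_W,\tr)^{(-1)^i}$ be
given by c), and let $\zeta^*(\X,0)$ be the leading coefficient at $s=0$. Then
$\lambda(\zeta^*(\X,0)^{-1})$ generates
$\bigotimes_i\det_\bz H^i_c(\X_W,\bz)^{(-1)^i}$.
\end{itemize}
We normalize f) as in \cite[Conj.~1.1]{mo14}. The exponent $-1$ is missing from
the 2010 preprint of \cite{fm}; the case $\X=\Spec(\bof_p)$ shows that it is needed.

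Over finite fields such a theory is due to Lichtenbaum \cite{li05} and Geisser
\cite{ge}. For a number field $F$ the groups of \cite{li09} are direct limits over
a family of sites, which Morin replaced by a single topos
$\overline{\Spec(\co_F)}_W$ (see \cite{mo2}). Flach and Morin \cite{fm} then set
\[\oX_W:=\oX_\et\times_{\bar S_\et}\bar S_W,\]
where $\oX_\et$ is the Artin--Verdier topos. Property d) fails for this topos
already when $\X$ is a number ring \cite{fl}, but the $\tr$-cohomology behaves as
predicted. This article gives a simpler proof of their main result
\cite[Thm.~1.1]{fm}.

\begin{theorem}\label{main}
Suppose that $\X$ is regular and proper over $\Spec(\bz)$.
\begin{itemize}
\item[i)] If $\X=\Spec(\co_F)$, the canonical morphism
\[\overline{\Spec(\co_F)}_W\to
\overline{\Spec(\co_F)}_\et\times_{\bar S_\et}\bar S_W\]
is an equivalence.
\item[ii)] If $\X$ is an $\bof_p$-scheme, the cohomology groups of $\X_W$ are
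those of Lichtenbaum and Geisser, and they satisfy a)--f).
\item[iii)] If $\X$ is flat over $\bz$, then a) and c) hold. So does b), provided
that the functions $L(h^i(\X_\bq),s)$ have meromorphic continuations and satisfy
the functional equation \eqref{fe}.
\end{itemize}
\end{theorem}

The proof differs from the original one in three places.

For i), Flach and Morin compute the closed fibres through cofinal systems of
homogeneous spaces built from $S$-id\`ele class groups, and then compare two
gluing functors through the same systems. We check a lifting criterion for
functors between sites instead. For the closed fibres the lift is a graph, and
for i) it is a Weil restriction.

For a) and c), they use the classifying topos of a Weil group of the function
field, the cohomology of compact groups with values in function spaces, and the
Leray spectral sequence for $\oX_W\to\oX_\et$. We use the classical averaging
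argument of continuous cohomology to make $\tr$ locally a direct summand of an
acyclic sheaf. It follows that $H^*_c(\X_W,\tr)$ is free over
$\br[\theta]/(\theta^2)$, which gives both properties.

For b), they compare the weight zero cohomology of the special and generic fibres
at each bad prime. This needs de Jong's alterations, the Rapoport--Zink spectral
sequence and Deligne's theory of weights; the related results of Esnault \cite{es}
also need the first two. We make no such comparison. Purity and duality alone show
that the bad factors have the same order at $s=0$ and at $s=\dim\X$. This moves the
question to $s=\dim\X$, where the Lang--Weil estimate answers it. The symmetry of
the bad factors goes back to Bloch \cite{bl}, and the calculation with
Gamma-factors is standard (see \cite[Prop.~5.13]{fm18}, \cite[\S3]{be}).

No result of \cite{fm} is assumed. Besides its definitions, we borrow from it the
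stratification in the proof of Theorem \ref{thm-i}, the descent argument in
Proposition \ref{charp}, the reduction to a number ring in Lemma \ref{invariants},
and the use of small topoi in Proposition \ref{infty}. Its results on the Tamagawa
number conjecture and on specialization in individual degrees are not part of
Theorem \ref{main}, and we do not reprove them.

Section \ref{prelim} collects the topos theory. Part i) is proved in section
\ref{rings}, and section \ref{fibres} describes the fibres of $\oX_W$. Sections
\ref{coh} and \ref{compact} compute the $\tr$-cohomology and establish a) and c).
Section \ref{zeta} proves b) and completes ii), using a local statement whose proof
occupies section \ref{bad}.

\section{Preliminaries}\label{prelim}

We ignore universes. All sites have finite limits, but they need not be
subcanonical. A family is called a covering if it becomes epimorphic in the topos.
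Locally compact spaces are Hausdorff, and $C(T)$ is the space of continuous
functions $T\to\br$.

\subsection{A criterion for equivalence}

\begin{lemma}\label{criterion}
A left exact functor of sites $u:\C\to\D$ induces an equivalence of topoi if it
has the following two properties.
\begin{itemize}
\item[(C1)] A family in $\C$ is a covering if and only if its image is.
\item[(C2)] For each arrow $y\to u(c)$ in $\D$ there are arrows $c_i\to c$ and a
covering $\{u(c_i)\to y\}$ over $u(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
By the comparison lemma (\cite[\S2]{km}, \cite[Tag 03A0]{stacks}), a continuous
functor $u$ induces an equivalence under the four conditions below. We check them
using (C1) throughout.

\emph{Every object of $\D$ is covered by objects $u(c)$.} Apply (C2) with $c$ final.

\emph{Every covering of $u(c)$ is refined by the image of a covering of $c$.}
Apply (C2) to each of its members.

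\emph{Two arrows with the same image agree on a covering.} Their equalizer is a
covering, since its image is an isomorphism.

\emph{Every $g:u(c)\to u(c')$ lifts to $\C$ on a covering of $c$.} Apply (C2) to
the graph $u(c)\to u(c\times c')$. This gives arrows $(a_i,b_i):c_i\to c\times c'$
such that the $u(a_i)$ form a covering and $u(b_i)=g\circ u(a_i)$.
\end{proof}

\subsection{Fibre products and closed subtopoi}\label{sites}
Let $\C_1\leftarrow\C_0\to\C_2$ be left exact continuous functors. The fibre
product of the associated topoi has a site whose objects are the diagrams
$c=(U\to V\leftarrow Z)$ with $U\in\C_1$, $V\in\C_0$, $Z\in\C_2$
\cite[Exp.~XI, \S3]{ilo}. Finite limits are formed termwise, and the sheaf
associated with $c$ is the fibre product $U\times_VZ$ of the inverse images. We do
not need a description of the topology.

Let $O$ be a subobject of the final object of a site $\C$. The closed complement of
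$O$ is the topos of sheaves on $\C$ for the topology in which a family with target
$c$ covers if it does so in $\C$ once $c\times O\to c$ is added. A family is
epimorphic if it is so on $O$ and on the complement. Localizations and closed
complements commute with base change \cite[IV.5.11, IV.9]{sga4}.

\subsection{The topos $\T$}
For a locally compact group $G$, let $B_G$ be the topos of sheaves on locally
compact $G$-spaces, a family being a covering if it admits local continuous
sections. Put $\T=B_{\{1\}}$. Then $B_G$ is the topos of $G$-objects of $\T$
\cite{fl}. It is generated by the spaces $G\times T$ with $T$ compact and acted on
trivially, and $B_G/(G\times T)=\T/T$. For $G$ discrete or profinite, $B_G^{sm}$ is
the topos of discrete $G$-sets. We write $\tr$ for the object of $\T$ represented
by $\br$, and for all its inverse images.

\begin{lemma}\label{small}
Let $\E$ be a topos, $T$ a locally compact space and $A$ an abelian object of $\T$.
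Let $A_T$ be the restriction of $A$ to the open subsets of $T$. Then
\[H^n(\E\times\T/T,A)\cong H^n(\E\times Sh(T),A_T).\]
\end{lemma}

\begin{proof}
The morphism $a:\T/T\to Sh(T)$ has a section $s$ such that $s^*=a_*$ is restriction
to open subsets \cite[IV.4.10]{sga4}. Thus $a$ and $s$ are adjoint in the
2-category of topoi, and the 2-functor $\E\times-$ preserves adjunctions (compare
\cite{jm}). So $(1\times a)_*=(1\times s)^*$, and this functor is exact.
\end{proof}

The sheaf $\tr_T$ of continuous functions is fine if $T$ is $\sigma$-compact. Hence
\begin{equation}\label{fine}
H^n(\T/T,\tr)=0\qquad\text{for $n>0$ and $T$ $\sigma$-compact.}
\end{equation}
The covering $\br\to *$ therefore identifies $H^*(B_\br,\tr)$ with the continuous
cochain cohomology of $\br$. By van Est's theorem \cite[Ch.~IX]{bw} this is
\begin{equation}\label{BR}
H^*(B_\br,\tr)=\br[\theta]:=\br\oplus\br\theta,\qquad\theta^2=0,
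\end{equation}
where $\theta\in H^1$ is the class of the identity of $\br$.

\subsection{The Artin--Verdier topos}\label{av}
For an arithmetic scheme $\X$ put $\X_\infty=\X(\bc)/G_\br$. An object of the site
$Et_{\oX}$ is an arithmetic scheme $U$ \'etale over $\X$, together with an open set
$D\subset U_\infty$ such that a point of $D$ is real whenever its image in
$\X_\infty$ is. We often denote it by $U$. A family covers if it is surjective on
$U$ and on $D$. The resulting topos $\oX_\et$ is functorial in $\X$, and it
contains $\X_\et$ as the open subtopos defined by $(\X,\emptyset)$.

The closed fibre of $\oX_\et\to\bar S_\et$ over a prime $p$ is therefore
$(\X\otimes\bof_p)_\et$. The fibre over $\infty$ is $Sh(\X_\infty)$. Indeed,
$D\to\X_\infty$ is a local homeomorphism, and the preimage of $D$ in $U(\bc)$ is
$D\times_{\X_\infty}\X(\bc)$. So $(U,D)\mapsto D$ is a left exact functor to
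\'etal\'e spaces. It satisfies (C1) for the topology of the closed complement. It
satisfies (C2) because an \'etal\'e space over $D$ is covered by open subsets of $D$.

In particular the fibre of $\bar S_\et$ at a place $p$ is $B^{sm}_{G_{k(p)}}$, where
$G_{k(p)}=G_{\bof_p}$ for finite $p$ and $G_{k(\infty)}=1$.

\section{The Weil-\'etale topos of a number ring is a fibre product}\label{rings}

\subsection{The definition}
We use these facts on Weil groups \cite[\S1]{tate}. The group $W=W_\bq$ surjects
onto $G_\bq$ with connected kernel, and $W_F$ is the preimage of $G_F$. The
homomorphism $\tau=\log|\cdot|:W\to\br$ is proper and surjective. For $K/F$ finite
Galois, $W_{K/F}$ is the quotient of $W_F$ by the closure of the commutator
subgroup of $W_K$. For each place $v$ there is a map $W_{F_v}\to W_F$, well defined
up to an inner automorphism of $W_F$; we fix one. The maximal compact subgroup
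$W^1_{F_v}$ maps onto the inertia group $I_v$, which is $G_{F_v}$ for archimedean
$v$. Finally, $\tau$ identifies $W_{k(v)}:=W_{F_v}/W^1_{F_v}$ with $\bz\log N(v)$
for finite $v$, and with $\br$ otherwise.

\begin{definition}[\cite{fm,mo2}]\label{def}
Let $X=\Spec(\co_F)$. An object of $T_{\bar X}$ consists of
\begin{itemize}
\item a locally compact $W_F$-space $Y_0$ whose action factors through some $W_{K/F}$;
\item a locally compact $W_{k(v)}$-space $Y_v$ for each place $v$;
\item continuous $W_{F_v}$-equivariant injections $f_v:Y_v\to Y_0$, almost all of
which are homeomorphisms.
\end{itemize}
Arrows are compatible families of continuous equivariant maps. A family covers if
it has local sections on every $Y_v$. The topos of sheaves on $T_{\bar X}$ is
$\bar X_W$.
\end{definition}

An $\br$-space $A$ gives an object $\ff^*A$ of $T_{\bar S}$ with all components
equal to $A$, the groups acting through $\tau$. This defines $\ff:\bar S_W\to B_\br$.

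It is convenient to index the components of objects of $T_{\bar X}$ by the places
$p\le\infty$ of $\bq$. Put $X_0=\Hom(F,\bar\bq)=W/W_F$, and let
$r:X_0\to X_p:=I_p\backslash X_0$ be the quotient map. Thus $X_p=X(\bar\bof_p)$ for
finite $p$. From now on, an object of $T_{\bar X}$ is
\begin{itemize}
\item a locally compact $W$-space $Y_0$ over $X_0$ whose action factors through
some $W_{K/\bq}$;
\item a locally compact $W_{k(p)}$-space $Y_p$ over $X_p$ for each $p$;
\item continuous $W_{\bq_p}$-equivariant injections
$f_p:X_0\times_{X_p}Y_p\to Y_0$ over $X_0$, almost all of which are homeomorphisms.
\end{itemize}
This is equivalent to Definition \ref{def}, because an equivariant space over an
orbit is determined by one fibre and the action of its stabilizer. Explicitly, let
$x_0\in X_0$ be the inclusion of $F$. The places $v|p$ are the $W_{\bq_p}$-orbits
in $X_0$. Choose $x_v=g_vx_0$ in the orbit $v$, with $g_v\in W$ such that
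conjugation by $g_v^{-1}$ induces the fixed map $W_{F_v}\to W_F$. The stabilizers
of $x_0$, $x_v$ and $r(x_v)$ in $W$, $W_{\bq_p}$ and $W_{k(p)}$ are $W_F$, $W_{F_v}$
and $W_{k(v)}$. One recovers Definition \ref{def} by taking the fibres over $x_0$
and the $r(x_v)$, with $f_v=g_v^{-1}f_p(x_v,-)$.

Below, $\nu$ stands for $0$ or for a place of $\bq$. The morphism
$\pi:\bar X_W\to\bar S_W$ is given by $(\pi^*Z)_\nu=X_\nu\times Z_\nu$. The morphism
$\gamma:\bar X_W\to\bar X_\et$ sends $(U,D)$ to the object with
\[U_0=U(\bar\bq),\qquad U_p=U(\bar\bof_p),\qquad U_\infty=D,\]
where $f_p$ is the unique lifting of points along $U\to X$. These functors are left
exact and continuous, and $\gamma^*$ commutes with base change from $S$ to $X$. The
next lemma is from Morin's thesis.

\begin{lemma}\label{finite}
The functor $\gamma^*$ identifies $Et_{\bar X}$ with the full subcategory of
objects $Y$ for which $Y_0$ is finite.
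\end{lemma}

\begin{proof}
A finite $W$-set $Y_0$ over $X_0$ is a finite $G_\bq$-set, and so corresponds to an
\'etale $F$-algebra. Let $N$ be the normalization of $X$ in this algebra. The
geometric points of $\bar N$ above $p$ are the $I_p$-orbits in $Y_0$. Such a point
is unramified over $\bar X$ exactly when the orbit injects into $X_0$. To give
$(Y_p,f_p)$ is to give a $G_{k(p)}$-stable set of orbits of this kind. So the
objects with given $Y_0$ are the dense open parts of the unramified locus of
$\bar N$. By Zariski's main theorem, these are the objects of $Et_{\bar X}$ with
that generic fibre. On both sides, an arrow is a map of generic fibres that
preserves the chosen orbits.
\end{proof}

We omit $\gamma^*$ from the notation.

\subsection{The closed fibres of $\bar S_W$}

\begin{prop}\label{closed}
For each place $p$, the functor $Z\mapsto Z_p$ identifies
$B^{sm}_{G_{k(p)}}\times_{\bar S_\et}\bar S_W$ with $B_{W_{k(p)}}$.
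\end{prop}

\begin{proof}
The fibre product is the closed complement of $\bar S-\{p\}$. By section
\ref{sites}, it is the topos of sheaves on $T_{\bar S}$ for the topology in which a
family covers if it has local sections on the $p$-component. So $Z\mapsto Z_p$
satisfies (C1).

For (C2), let $g:A\to Z_p$ be a map of $W_{k(p)}$-spaces, and let $|A|$ be $A$ with
trivial action. Define $Z'$ by taking $\ff^*(\br\times|A|)\times Z$ and replacing
its $p$-component by $W_{k(p)}\times|A|$, mapped in by the equivariant injection
\[(w,a)\mapsto(\tau(w),a,g(wa)).\]
On $p$-components, the projection $Z'\to Z$ is the map $(w,a)\mapsto wa$ followed by
$g$. The first map has a continuous section, so it covers $A$.
\end{proof}

\subsection{The fibre product formula}

\begin{theorem}\label{thm-i}
The morphism
$(\gamma,\pi):\bar X_W\to\E:=\bar X_\et\times_{\bar S_\et}\bar S_W$ is an equivalence.
\end{theorem}

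\begin{proof}
The morphism is induced by the left exact continuous functor $u$ which sends
$c=(U\to V\leftarrow Z)$ to the object of $T_{\bar X}$ with components
\[u(c)_\nu=U_\nu\times_{V_\nu}Z_\nu.\]
We apply Lemma \ref{criterion}.

(C1) Let $\Sigma$ consist of $\infty$ and the primes ramified in $F$, and let $X'$
be the part of $\bar X$ outside $\Sigma$. Since $X'$ is \'etale over $S$, the open
part of $\E$ outside $\Sigma$ is $\bar S_W/X'$. There $c$ restricts to the object
of $T_{\bar S}$ whose $p$-component is $u(c)_p$ for $p\notin\Sigma$ and is empty for
$p\in\Sigma$. For $p\in\Sigma$, the fibre of $\bar X_\et$ is
$B^{sm}_{G_{k(p)}}/X_p$. By Proposition \ref{closed} the fibre of $\E$ is then
$B_{W_{k(p)}}/X_p$, and there $c$ restricts to $u(c)_p$. So a family whose image
under $u$ is a covering is epimorphic on each of these finitely many strata, and
hence in $\E$.

(C2) Given $Z\in T_{\bar S}$ and an arrow $b:Y\to\pi^*Z$ of $T_{\bar X}$, regard $b$
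as a family of maps $Y_\nu\to Z_\nu$. Let $P(Y/Z)_\nu$ be the set of pairs $(z,s)$
such that
\begin{itemize}
\item $z\in Z_\nu$, and $s$ is a section of $Y_\nu\to X_\nu$ over a possibly empty
subset $\dom(s)\subset X_\nu$;
\item $b(s(x))=z$ for all $x\in\dom(s)$.
\end{itemize}
This is a closed subspace of $\coprod_{A\subset X_\nu}Z_\nu\times Y_\nu^A$, so it is
locally compact. The groups act on it by transport of structure. Define
\[f_p(z,s)=\bigl(f_p(z),\ x\mapsto f_p(x,s(rx))\bigr),\]
where the new section has domain $r^{-1}\dom(s)$. This map is continuous, injective
and equivariant. It is a homeomorphism whenever $p\notin\Sigma$ and the maps $f_p$
of $Y$ and $Z$ are homeomorphisms. So $P(Y/Z)$ is an object of $T_{\bar S}$ over
$Z$. (It is the Weil restriction of $Y\sqcup\pi^*Z$ relative to $Z$.)

Let $P^+(Y/Z)\subset\pi^*P(Y/Z)$ consist of the triples $(x,z,s)$ with
$x\in\dom(s)$. Evaluation $(x,z,s)\mapsto s(x)$ is an arrow $P^+(Y/Z)\to Y$ of
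$T_{\bar X}$. It is a covering, because on each component it has the continuous
section that sends $y$ to the partial section with image $\{y\}$.

Now let $Y\to u(c)$ be an arrow, with projections $a:Y\to U$ and $b:Y\to\pi^*Z$.
Apply the construction both to $b$ and to $U\to\pi^*V$. By Lemma \ref{finite},
$P(U/V)$ lies in $Et_{\bar S}$ and $P^+(U/V)$ lies in $Et_{\bar X}$. Composing
sections with $a$ gives an arrow $P(Y/Z)\to P(U/V)$ over $Z\to V$ which preserves
domains. We obtain an object
\[c'=\bigl(P^+(U/V)\to P(U/V)\leftarrow P(Y/Z)\bigr).\]
It maps to $c$, by evaluation on the first term and by projection on the other two.
Then $u(c')=P^+(Y/Z)$, and $u(c')\to u(c)$ sends $(x,z,s)$ to $(a(s(x)),b(s(x)))$.
Thus it factors through the covering $P^+(Y/Z)\to Y$.
\end{proof}

This proves Theorem \ref{main} i).

\section{The topos $\oX_W$ and its fibres}\label{fibres}

Let $\X$ be an arithmetic scheme. We write $\C_\X$ for the site of diagrams
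$c=(U\to V\leftarrow Z)$ that defines $\oX_W=\oX_\et\times_{\bar S_\et}\bar S_W$.
The composite $\oX_W\to\bar S_W\to B_\br$ is again called $\ff$, and $\theta$ also
denotes the inverse images of the class in \eqref{BR}. Let $\phi:\X_W\to\oX_W$ be
the preimage of the open subtopos $\X_\et$. For proper $\X$ one sets
\[H^n_c(\X_W,A):=H^n(\oX_W,\phi_!A).\]
By section \ref{av} and Proposition \ref{closed}, the closed complement of $\X_W$ is
\begin{equation}\label{Xinf}
i:\X_{\infty,W}=Sh(\X_\infty)\times B_\br\longrightarrow\oX_W,
\end{equation}
and $\ff\circ i$ is the second projection.

If $\X$ is an $\bof_p$-scheme, then $\X_W=\oX_W$. In this case Lichtenbaum and
Geisser work with the topos $\X_W^{sm}$ of $W_{k(p)}$-equivariant \'etale sheaves on
$\X\otimes\bar\bof_p$.

\begin{prop}\label{charp}
For an $\bof_p$-scheme $\X$ one has $\X_W\cong\X^{sm}_W\times\T$. Consequently
$H^n(\X_W,\bz)=H^n(\X_W^{sm},\bz)$ and $H^n(\X_W,\tr)=H^n(\X_W^{sm},\br)$.
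\end{prop}

\begin{proof}
Put $G=G_{\bof_p}$ and $H=W_{k(p)}\cong\bz$. We have $B_H=B_H^{sm}\times\T$, since
both sides classify an $H$-torsor together with a morphism to $\T$. Proposition
\ref{closed} then gives $\X_W=\mathcal P\times\T$ with
$\mathcal P=\X_\et\times_{B^{sm}_G}B^{sm}_H$. Let $E\in\mathcal P$ be the inverse
image of the universal $H$-torsor. By descent, $\mathcal P$ is the topos of
$H$-equivariant objects of $\mathcal P/E$. Now
$\Set=\varprojlim_nB^{sm}_G/(G/nG)$, so by \cite[VI.8, VII.5]{sga4}
\[\mathcal P/E=\X_\et\times_{B^{sm}_G}\Set
=\varprojlim_n(\X\otimes\bof_{p^n})_\et=(\X\otimes\bar\bof_p)_\et,\]
with $H$ acting through $G$. Hence $\mathcal P=\X^{sm}_W$. The last assertion is
Lemma \ref{small} with $T$ a point.
\end{proof}

\section{Cohomology of $\oX_W$ with $\tr$-coefficients}\label{coh}

In this section $\X$ is connected, normal and flat over $\bz$. Let $K$ be its
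function field, choose $\bar K\supset\bar\bq$, and put
$\Gamma=G_K\times_{G_\bq}W$. The map $\Gamma\to W$ is proper and its image has
finite index. So $\tau:\Gamma\to\br$ is proper and surjective.

For $c=(U\to V\leftarrow Z)$ in $\C_\X$ put
\[U_\eta=\Hom_\X(\Spec\bar K,U),\qquad c_\eta=U_\eta\times_{V_0}Z_0.\]
Then $c_\eta$ is a locally compact $\Gamma$-space. The functors $U\mapsto U_\eta$
and $Z\mapsto Z_0$ are left exact and agree on $Et_{\bar S}$. Both are continuous,
the second because $Z_0=Z_p$ for some $p$. They define a morphism
$\eta:\T\to\oX_W$ with $\eta^*c=c_\eta$. The sheaf $\eta_*\tr$ is
$c\mapsto C(c_\eta)$, and $\Gamma$ acts on it.

\begin{lemma}\label{invariants}
The adjunction map identifies $\tr$ with $(\eta_*\tr)^\Gamma$.
\end{lemma}

\begin{proof}
The sheaf $\tr$ is associated with the presheaf
$c\mapsto\Hom(Z,\tr)=C(Z_0)^W$. The adjunction map is induced by the projection
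$c_\eta\to Z_0$, so it takes values in the invariants.

\emph{Injectivity.} Suppose that $g\in C(Z_0)^W$ vanishes on $c_\eta$. Let $V'$ be
the union of the components of $V$ which meet the image of $U$. Replacing $V$ by
$V'$ and $Z$ by $Z\times_VV'$ does not change the sheaf associated with $c$. After
this replacement every $W$-orbit in $V_0$ meets the image of $U_\eta$. Hence every
$W$-orbit in $Z_0$ meets the image of $c_\eta$, and $g=0$.

\emph{Surjectivity.} Let $g\in C(c_\eta)^\Gamma$. We may assume that $U$ is
connected, hence integral. Since $c_\eta$ is open, closed and $\Gamma$-stable in
$U_\eta\times Z_0$, we may extend $g$ by zero and assume $V=\bar S$.

Fix $\xi\in U_\eta$. It embeds the function field $K(U)$ in $\bar K$. Put
$F=K(U)\cap\bar\bq$ and $X=\Spec(\co_F)$. The group $\Gamma$ is transitive on
$U_\eta$, and the stabilizer of $\xi$ maps onto $W_F$. So $g(\xi,-)$ is a
$W_F$-invariant function on $Z_0$, and defines a section $h$ of $\tr$ over
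$\pi^*Z\in T_{\bar X}$.

Since $U$ is normal, it maps to $X$. By Theorem \ref{thm-i} we get a morphism
\[\oX_W/U=(\oX_\et/U)\times_{\bar S_\et}\bar S_W\longrightarrow\bar X_W\]
over $\bar S_W$. It carries the $\T$-point $(\eta,\xi)$ to the $\T$-point of
$\bar X_W$ given by the fibre of $Y_0$ over $x_0$, as one sees on the two factors.
The inverse image of $h$ is thus a section of $\tr$ over $c=U\times Z$ whose image
in $C(c_\eta)^\Gamma$ agrees with $g$ on $\{\xi\}\times Z_0$. By transitivity this
image is $g$.
\end{proof}

\begin{theorem}\label{global}
One has $R\ff_*\tr=\tr$ on $B_\br$, and therefore $H^*(\oX_W,\tr)=\br[\theta]$.
\end{theorem}

\begin{proof}
As $W$ is $\sigma$-compact, any $Z_0$ is a union of $W$-stable $\sigma$-compact open
subsets. Their preimages in the $Z_p$ define a covering of $Z$. So the objects $c$
with $c_\eta$ $\sigma$-compact generate $\oX_W$, and \eqref{fine} gives
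$R^n\eta_*\tr=0$ for $n>0$.

Let $T$ be compact and put $e=\ff^*(\br\times T)$, so that $e_\eta=\br\times T$. Then
\begin{equation}\label{acyclic}
H^n(\oX_W/e,\eta_*\tr)=H^n(\T/(\br\times T),\tr)=0\qquad(n>0).
\end{equation}
Choose a right Haar measure on $\Gamma$ and a compactly supported $\rho\in C(\br)$
with $\int_\Gamma\rho(\tau(\sigma))\,d\sigma=1$. An object $c$ of $\C_\X/e$ comes
with a map $\kappa:c_\eta\to\br$ satisfying
$\kappa(\sigma y)=\tau(\sigma)+\kappa(y)$. For $g\in C(c_\eta)$ put
\[(Ag)(y)=\int_\Gamma\rho(\kappa(\sigma y))\,g(\sigma y)\,d\sigma.\]
This function is continuous because $\tau$ is proper, and it is $\Gamma$-invariant.
Since $\tau$ is surjective, $\int_\Gamma\rho(\kappa(\sigma y))\,d\sigma=1$ for all
$y$, so $Ag=g$ for invariant $g$. The operator $A$ commutes with restriction along
arrows of $\C_\X/e$. By Lemma \ref{invariants} it makes $\tr$ a direct summand of
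$\eta_*\tr$ on $\oX_W/e$.

Hence $H^n(\oX_W/e,\tr)=0$ for $n>0$ by \eqref{acyclic}. In degree zero we get
$C(\br\times T)^\Gamma=C(T)$, which is the value of $\tr\in B_\br$ on $\br\times T$.
These objects generate $B_\br$, so $R\ff_*\tr=\tr$. Now use \eqref{BR}.
\end{proof}

\section{Cohomology with compact support}\label{compact}

Let $\X$ be regular, proper and flat over $\bz$, with $t$ connected components. Then
$\X(\bc)$ is a compact manifold, and by transfer \cite[II.19]{br}
\begin{equation}\label{plus}
H^n(\X_\infty,\br)=H^n(\X(\bc),\br)^{G_\br}.
\end{equation}
In particular $H^*(\X_\infty,\br)$ has finite total dimension.

\begin{prop}\label{infty}
Cup product gives $H^*(\X_{\infty,W},\tr)\cong H^*(\X_\infty,\br)\otimes\br[\theta]$.
\end{prop}

\begin{proof}
Let $q$ be the projection of $\X_{\infty,W}$ to $B_\br$. A homogeneous basis
$(\alpha_j)$ of $H^*(\X_\infty,\br)$ defines a map of complexes of $\tr$-modules
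\[\bigoplus_j\tr[-\deg\alpha_j]\longrightarrow Rq_*\tr\]
in the derived category. By \eqref{BR} it suffices to show that this is an
isomorphism. We evaluate on $\br\times T$ with $T$ compact. For compact spaces one
has $Sh(\X_\infty)\times Sh(T)=Sh(\X_\infty\times T)$ \cite[II.2.13]{jo}. Lemma
\ref{small} and the K\"unneth formula for compact spaces \cite[II.15]{br} give
\[H^n(Sh(\X_\infty)\times\T/T,\tr)=H^n(\X_\infty\times T,\mathrm{pr}_2^*\tr_T)
=H^n(\X_\infty,\br)\otimes C(T),\]
because $\tr_T$ is fine. This is the required value.
\end{proof}

Every component of $\X$ has a complex point. So the locally constant functions on
$\X$ form a subspace $\br^t\subset H^0(\X_\infty,\br)$. Let
$\tilde H^*=H^*(\X_\infty,\br)/\br^t$, and let $\chi(\X_\infty)$ be the Euler
characteristic of $\X_\infty$.

\begin{theorem}\label{ac}
There is an isomorphism of graded $\br[\theta]$-modules
\[H^{*+1}_c(\X_W,\tr)\cong\tilde H^*\otimes\br[\theta].\]
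Properties a) and c) hold for $\X$, and
\begin{equation}\label{secondary}
\sum_n(-1)^n\,n\,\dim_\br H^n_c(\X_W,\tr)=\chi(\X_\infty)-t.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{Xinf} there is an exact sequence of $\tr$-modules
$0\to\phi_!\tr\to\tr\to i_*\tr\to0$, and $i_*$ is exact. By Theorem \ref{global} and
Proposition \ref{infty}, the map on cohomology induced by $\tr\to i_*\tr$ is the
inclusion
\[\br^t\otimes\br[\theta]\longrightarrow H^*(\X_\infty,\br)\otimes\br[\theta].\]
The boundary map identifies its cokernel with $H^{*+1}_c(\X_W,\tr)$. This module is
thus free of finite rank over $\br[\theta]$, which implies a) and c). A basis
element of $\tilde H^j$ gives one class in degree $j+1$ and one in degree $j+2$.
Together they contribute $(-1)^{j+1}(j+1)+(-1)^j(j+2)=(-1)^j$ to \eqref{secondary}.
\end{proof}

\section{The zeta-function at $s=0$}\label{zeta}

Throughout, $\varphi$ denotes the geometric Frobenius.

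\subsection{Flat schemes}
Let $\X$ be as in section \ref{compact}, with generic fibre $X$. The functional
equation is formulated for $X$ of pure dimension $d$, and we assume this. In general
the hypothesis and the argument apply to the part of each dimension.

For each prime $p$ choose $l\ne p$ and an embedding $\bq_l\to\bc$; any choices will
do. Following \cite{se70}, put
\[L_p(h^i(X),s)=\det\bigl(1-\varphi p^{-s}\mid H^i(X_{\bar\bq},\bq_l)^{I_p}\bigr)^{-1},
\qquad L(h^i(X),s)=\prod_pL_p(h^i(X),s),\]
\[L_\infty(h^i(X),s)=\prod_{\substack{a<b\\a+b=i}}\Gamma_\bc(s-a)^{h^{a,b}}
\prod_{2a=i}\Gamma_\br(s-a)^{h^{a,+}}\Gamma_\br(s-a+1)^{h^{a,-}}.\]
Here $\Gamma_\br(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\bc(s)=2(2\pi)^{-s}\Gamma(s)$.
The $h^{a,b}$ are the Hodge numbers, and $h^{a,\pm}$ is the multiplicity on
$H^{a,a}$ of the eigenvalue $\pm(-1)^a$ of the involution $F_\infty$ induced by
complex conjugation on $X(\bc)$. The hypothesis of Theorem \ref{main} iii) is that
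the functions $\Lambda=L_\infty L$ are meromorphic on $\bc$ and satisfy
\begin{equation}\label{fe}
\Lambda(h^i(X),s)=\epsilon_i(s)\,\Lambda(h^{2d-i}(X),d+1-s),
\end{equation}
with $\epsilon_i$ entire and nowhere zero.

Define
\[E_p(s)=\zeta(\X\otimes\bof_p,s)\prod_iL_p(h^i(X),s)^{(-1)^{i+1}}.\]
By the trace formula this is a rational function of $p^{-s}$. By smooth and proper
base change it equals $1$ for almost all $p$. Proposition \ref{symmetry} below
shows that it has the same order at $0$ and at $d+1$.

We also use the following result \cite[Thms.~2 and 3]{se65}. If $\mathcal Y$ is an
integral arithmetic scheme of dimension $d+1$ which is flat over $\bz$, then
$\zeta(\mathcal Y,s)$ is meromorphic for $\Re(s)>d+\frac12$ and has a simple pole at
$s=d+1$. This is a consequence of the Lang--Weil estimate, by which the series
$\log\zeta(\mathcal Y,s)-\log\zeta_F(s-d)$ converges absolutely in that half-plane.
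Here $F$ is the algebraic closure of $\bq$ in the function field.

\begin{theorem}\label{b}
Under the hypothesis \eqref{fe}, the function $\zeta(\X,s)$ is meromorphic on $\bc$
and $\ord_{s=0}\zeta(\X,s)=\chi(\X_\infty)-t$. Hence b) holds for $\X$.
\end{theorem}

\begin{proof}
Consider the completed function
\[\xi(s):=\zeta(\X,s)\prod_iL_\infty(h^i(X),s)^{(-1)^i}
=\prod_pE_p(s)\prod_i\Lambda(h^i(X),s)^{(-1)^i}.\]
The second expression shows that $\xi$, and so $\zeta(\X,s)$, is meromorphic. With
\eqref{fe} and Proposition \ref{symmetry}, it also shows that $\xi$ has the same
order at $0$ and at $d+1$. We compute both orders from the first expression.

At $s=d+1$ the Gamma-factors are finite and nonzero, since only indices $a\le d$
occur. Each component of $\X$ contributes a simple pole. So the order is $-t$.

At $s=0$ each $\Gamma_\bc(s-a)$ has a simple pole, and $F_\infty$ exchanges
$H^{a,b}$ and $H^{b,a}$. Exactly one of $\Gamma_\br(s-a)$ and $\Gamma_\br(s-a+1)$
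has a pole, which is simple, and its exponent is $\dim(H^{a,a})^{F_\infty=1}$. By
\eqref{plus}, $L_\infty(h^i(X),s)$ therefore has a pole of order
$\dim H^i(\X_\infty,\br)$. So the order of $\xi$ at $0$ is
$\ord_{s=0}\zeta(\X,s)-\chi(\X_\infty)$.

Equating the two orders gives the formula, and b) follows from \eqref{secondary}.
\end{proof}

Theorems \ref{ac} and \ref{b} prove Theorem \ref{main} iii).

\subsection{Schemes of characteristic $p$}
A regular proper $\bof_p$-scheme is smooth. At this point \cite{fm} concludes by
citing \cite[Thm.~9.1]{ge}, and Proposition \ref{charp} allows us to do the same.
We include Lichtenbaum's calculation \cite{li05} nonetheless, to make clear that it
does not require $\X$ to be projective.

\begin{theorem}
Properties a)--f) hold for every smooth proper $\bof_p$-scheme $\X$.
\end{theorem}

\begin{proof}
We may assume $\X$ connected. Then $\varphi$ permutes the $m$ components of
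$Y=\X\otimes\bar\bof_p$ cyclically. For $l\neq p$ put
$P_i(T)=\det(1-\varphi T\mid H^i(Y,\bq_l))$. We use three known facts.
\begin{itemize}
\item $P_i$ lies in $\bz[T]$ and is independent of $l$, and its reciprocal roots
have absolute value $p^{i/2}$ \cite[3.3.9]{de}.
\item The finitely generated modules $H^i(Y,\bz_l)$ are torsion free for almost all
$l$ (\cite{ga}; see \cite{suh} for proper $Y$).
\item The eigenvalues of $\varphi$ on $H^i(Y,\bq_p)$ are those reciprocal roots of
$P_i$ that are $p$-adic units (\cite[II.5]{il} and \cite{kame}; see \cite{suh} for
proper $Y$).
\end{itemize}
Let $i\ge1$. For every $l$, including $p$, the determinant of $1-\varphi$ on
$H^i(Y,\bq_l)$ then has the same $l$-adic valuation as the nonzero integer $P_i(1)$.
The group $H^i(Y,\bq_l/\bz_l)$ is an extension of
$H^{i+1}(Y,\bz_l)_{\mathrm{tors}}$ by $H^i(Y,\bz_l)\otimes\bq_l/\bz_l$. It follows
that $1-\varphi$ has finite kernel and cokernel on $H^i(Y,\bq/\bz)$, and that the
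quotient of their orders is $|P_i(1)|$.

Since $Y$ is normal, constant $\bq$-vector spaces have no higher cohomology on it.
So $H^1(Y,\bz)=0$, and $H^{i+1}(Y,\bz)=H^i(Y,\bq/\bz)$ for $i\ge1$. For $A=\bz$ or
$\br$ there is an exact sequence
\[\cdots\to H^n(\X^{sm}_W,A)\to H^n(Y,A)\xrightarrow{1-\varphi}H^n(Y,A)\to\cdots.\]
With Proposition \ref{charp} it gives $H^0=H^1=A$ for $\X_W$, and no higher
$\tr$-cohomology. It also shows that the groups $H^n(\X_W,\bz)$ for $n\ge2$ are
finite, almost all zero, and satisfy
\[h:=\prod_{n\ge2}|H^n(\X_W,\bz)|^{(-1)^n}=\prod_{i\ge1}|P_i(1)|^{(-1)^{i+1}}.\]
This proves a), d) and e).

The isomorphism $H^1=A^m/(1-\varphi)\cong A$ is the sum of the coordinates, and
$\tau(\varphi)=\pm\log p$. Hence $\theta=\pm(m\log p)\,g$ for a generator $g$ of
$H^1(\X_W,\bz)$, which gives c). We have $P_0=1-T^m$ and
$\zeta(\X,s)=\prod_iP_i(p^{-s})^{(-1)^{i+1}}$. So the pole at $s=0$ is simple, which
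is b), and $\zeta^*(\X,0)=\pm h/(m\log p)$. Finally $\lambda(1)=\pm1\otimes\theta^{-1}$,
and the lattice in f) is generated by
\[h^{-1}(1\otimes g^{-1})=\pm\lambda(h^{-1}m\log p)=\pm\lambda(\zeta^*(\X,0)^{-1}).
\qedhere\]
\end{proof}

Together with Proposition \ref{charp}, this proves Theorem \ref{main} ii).

\section{On the Euler factors at the bad primes}\label{bad}

It remains to prove the following statement. The two exact sequences in its proof
are those of Deligne's argument for the local invariant cycle theorem
\cite[3.6]{de}, which \cite{fm} also follows. Here only their Euler characteristics
are needed, as in \cite{bl}.

\begin{prop}\label{symmetry}
Let $\X$ be regular, proper and flat over $\bz$, with generic fibre $X$ of pure
dimension $d$. For every prime $p$, the function $E_p$ has the same order at $s=0$
and at $s=d+1$.
\end{prop}

\begin{proof}
We work in the Grothendieck group of finite dimensional $\bq_l$-vector spaces with
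an automorphism $\varphi$. The involution $M\mapsto M^\vee:=M^*(-d-1)$ replaces each
eigenvalue $\alpha$ by $p^{d+1}/\alpha$. Put $Y=\X\otimes\bar\bof_p$,
$V^i=H^i(X_{\bar\bq},\bq_l)$ and $I=I_p$, and set
\[a=\sum_i(-1)^i[H^i(Y,\bq_l)],\qquad b=\sum_i(-1)^i[(V^i)^I].\]
Then $E_p(s)=\det(1-\varphi p^{-s}\mid b-a)$. Its order at $s$ is the multiplicity
of the eigenvalue $p^s$ in $b-a$. It is therefore enough to show that
$(b-a)^\vee=b-a$.

Let $R$ be the strict henselization of $\bz_{(p)}$, with fraction field $L$. We
compute $e=\sum_i(-1)^i[H^i(\X_L,\bq_l)]$ in two ways.

First, the Galois group of $L$ is $I$. We have $H^0(I,V)=V^I$ and
$H^1(I,V)=V_I(-1)$, and the higher groups vanish. By Poincar\'e duality,
$(V^i)_I(-1)=((V^{2d-i})^I)^\vee$. The Hochschild--Serre spectral sequence thus gives
\[e=b-b^\vee.\]

Second, let $f:\X\otimes\bz_{(p)}\to\Spec(\bz_{(p)})$ be the structure map. We use
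Gabber's purity theorem \cite{fu}: if $\iota$ is a closed immersion of codimension
$c$ between regular noetherian schemes on which $l$ is invertible, then
$R\iota^!\bq_l\cong\bq_l(-c)[-2c]$. Embedding $\X$ locally in an affine space, we see
that $Rf^!\bq_l(-d)[-2d]$ is a lisse sheaf of rank one. It is constant on the smooth
generic fibre, hence constant, since $\X$ is normal.

Let $\iota:Y\to\X_R$ be the inclusion and $g:Y\to\Spec(\bar\bof_p)$ the structure
map. The isomorphism $Rf^!\bq_l\cong\bq_l(d)[2d]$ and purity for the closed point of
$\Spec(R)$ give
\[R\iota^!\bq_l\cong Rg^!\bq_l(-d-1)[-2d-2].\]
By duality on the proper scheme $Y$, we obtain a $\varphi$-equivariant isomorphism
\[H^i_Y(\X_R,\bq_l)\cong H^{2d+2-i}(Y,\bq_l)^\vee.\]
Proper base change gives $H^i(\X_R,\bq_l)=H^i(Y,\bq_l)$. The localization sequence
for $Y\subset\X_R$ now yields
\[e=a-a^\vee.\]
Comparing the two expressions for $e$, we find $(b-a)^\vee=b-a$.
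\end{proof}

\end{document}
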